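# Maxwell-Schrödinger Equation in Rough Anisotropic Media and the Sharp Range of Validity for the Evolution of the Stokes Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the Maxwell equations for a transparent stratified medium, we determine how far the Stokes vector follows the pseudospin equation of motion. No slow variation is assumed, and the medium may be dispersive and strongly birefringent. The error, averaged over a frequency band, is bounded by a mean-square roughness times one logarithm of the thickness. For anisotropy of relative size $\delta$ and thickness $L$ in reduced wavelengths, the worst-case error is of order $\min\{1,\delta^2L\log L\}$, both from above and from below. The range of validity is therefore $1/[\delta^2\log(1/\delta)]$. This logarithm is absent when the principal axes are fixed. It is attained by a stack of helices and plates that reflects almost no light, yet rotates the Stokes vector by a finite angle where the equation predicts no change.

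---

The change of polarization in an anisotropic medium is usually described by the Jones or Müller calculus [1]. Kuratsuji and Kakigi [2] obtained this description from the Maxwell theory. By dropping the second derivative of a slowly varying amplitude, they reached a two-level Maxwell-Schrödinger equation and a precession equation for the Stokes vector. Geometrical optics gives such equations also for curved rays and in higher orders [3,4], but as asymptotic expansions for smooth media. For rough layered media one has the exact $4\times4$ method [5], and limit theorems when the layering is random [6]. Deterministic results are available for scalar waves: trace formulas bound the reflection by the mean square of the perturbation [7], WKB asymptotics hold at almost every energy for $L^p$ potentials with $p<2$ [8], and rough strings have a sharp scattering theory [9]. In the scalar case a dispersion relation recovers the transmitted phase from the reflectance. For polarized light it recovers only the phase of a determinant, and leaves the rotation of the Stokes vector undetermined.

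Here we bound that rotation for an arbitrary transparent stratified medium. Our first result, Eq. (9), is an explicit error estimate for the Maxwell-Schrödinger equation that needs neither smoothness nor randomness. Our second result, Eq. (15), shows that for weak anisotropy the estimate is sharp up to a constant. To our knowledge both are new. As applications we consider a strongly birefringent medium that is not differentiable, and a medium with fixed principal axes.

***Maxwell-Schrödinger equation.—*** Consider a plane wave at normal incidence on a slab $0<z<L$. The transverse electric field obeys

$$
E''+k^2\epsilon(z,k)E=0, \tag{1}
$$

where $k=\omega/c$ and $\epsilon$ is the $2\times2$ dielectric tensor. We work in a band $|k-K|\le B$ with $0<B<K$, and write

$$
\langle f\rangle=\frac34\int_{-1}^{1}(1-u^2)f(K+Bu)\,du
$$

for the average over it. Let $\mathbb D$ be the half disk $|k-K|\le B$, $\operatorname{Im}k\ge0$. We assume that $\epsilon$ is bounded, measurable in $z$, continuous in $k$ on $\mathbb D$, and analytic in its interior. We also assume

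$$
\epsilon=\epsilon^\dagger\ \text{ for real }k,\qquad \operatorname{Im}(k\epsilon)\ge0\ \text{ on }\mathbb D, \tag{2}
$$

where $\operatorname{Im}X=(X-X^\dagger)/2i$. These conditions express transparency in the band, causality and passivity. They hold for every bounded nondispersive $\epsilon\ge0$.

Choose a reference index $N(z)$, which may be any Hermitian Lipschitz matrix independent of $k$ with $N\ge n_0>0$. The media to the left and right of the slab have $\epsilon=N(0)^2$ and $N(L)^2$. With $W=N^{1/2}$, put

$$
g=W^{-1}(\epsilon-N^2)W^{-1},\qquad M=N+\tfrac12g,
$$

$$
A=\tfrac12[W',W^{-1}],\qquad \Gamma=\tfrac12\{W',W^{-1}\},\qquad C_\pm=\Gamma\pm\tfrac i2kg .
$$

Here $A$ is anti-Hermitian and $\Gamma$ is Hermitian. Define forward and backward amplitudes by $E=W^{-1}(a+b)$ and $E'=ikW(a-b)$. Then (1) is equivalent to

$$
a'=(A+ikM)a+C_+b,\qquad b'=(A-ikM)b+C_-a. \tag{3}
$$

The flux satisfies

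$$
(|a|^2-|b|^2)'=-(\operatorname{Im}k)\,(a-b)^\dagger N(a-b)-(a+b)^\dagger W^{-1}\operatorname{Im}(k\epsilon)W^{-1}(a+b).
$$

By (2), it is nonincreasing for $k\in\mathbb D$ and constant for real $k$. In particular, on an interval $I=[z_1,z_2]$, a solution with $a(z_1)=b(z_2)=0$ vanishes identically. The scattering matrix of $I$ is therefore well defined by

$$
a(z_2)=t\,a(z_1)+r\,b(z_2),\qquad b(z_1)=\tilde r\,a(z_1)+\tilde t\,b(z_2).
$$

It is a contraction on $\mathbb D$ and unitary for real $k$. It is continuous on $\mathbb D$ and analytic in the interior. For the whole slab, $t$ is the exact Jones matrix, normalized to the flux.

Differentiating with respect to $z=z_2$ and using (3), we find

$$
t'=(A+ikM-rC_-)\,t, \tag{4}
$$

$$
r'=(A+ikM)r+r(-A+ikM)+C_+-rC_-r, \tag{5}
$$

with $t=1$ and $r=0$ at $z_1$. Dropping $rC_-$ from (4) gives the Maxwell-Schrödinger equation

$$
U'=(A+ikM)U,\qquad U(z_1)=1, \tag{6}
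$$

whose solution is unitary for real $k$. For $N=n_0$ we have $A=0$ and $M=n_0+(\epsilon-n_0^2)/2n_0$. This is the equation of Ref. [2], apart from a factor $1/2$ that is omitted there and present in Ref. [3]. For $N=\sqrt\epsilon$ it is the transport equation of geometrical optics.

***Equation of motion of the Stokes parameters and its error.—*** Let $\psi_0$ be the incident unit Jones vector, and write $S_j(\psi)=\psi^\dagger\sigma_j\psi$. For $\psi=U\psi_0$, Eq. (6) gives

$$
\mathbf S'=\mathbf S\times\mathbf G,\qquad G_j=\operatorname{tr}[\sigma_j(kM-iA)]. \tag{7}
$$

The true output is $\mathbf S(t\psi_0)$. Since $t$ and $U$ are contractions,

$$
|\mathbf S(t\psi_0)-\mathbf S(U\psi_0)|\le2\|t-U\|,
$$

where $\|\cdot\|$ is the operator norm. We measure the roughness of an interval by the additive quantity

$$
R_I=\frac1{n_0B}\int_I\gamma(z)^2dz,\qquad \gamma=\|\Gamma\|+\tfrac12\max_{k\in\mathbb D}\|kg\|, \tag{8}
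$$

and write $R$ for the roughness of the whole slab.

*For every medium and every reference index as above,*

$$
\boxed{\ \langle\|t-U\|\rangle\le(1+18\pi m)\,R\ } \tag{9}
$$

*where $m$ is the least nonnegative integer with $2^m\ge n_0BL$.*

The proof has three steps. They concern the quantity $\Lambda_I=-\log|\det t_I|^2$ at real $k$, which is finite by (4). Unitarity gives

$$
\Lambda_I=-\log\det(1-rr^\dagger)=-\log\det(1-\tilde r^\dagger\tilde r),
$$

so $\Lambda_I$ dominates the squared Hilbert-Schmidt norms of both reflection matrices.

(a) We first bound the reflection by a contour deformation, in the manner of the local trace formulas [7]. Condition (2) implies $\operatorname{Im}(kM)\ge\frac12n_0\operatorname{Im}k$. Each of the two linear terms in (5) thus damps $r$ at least at this rate. As $\|r\|\le1$ and $\|C_\pm\|\le\gamma$, Duhamel's formula gives

$$
\|r(z)\|\le2\int_{z_1}^ze^{-n_0(z-s)\operatorname{Im}k}\,\gamma(s)\,ds. \tag{10}
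$$

Put $\Phi(k)=\int_I\operatorname{tr}(rC_-)\,dz$. It is continuous on $\mathbb D$ and analytic in the interior. For real $k$, Eq. (4) gives $\Lambda_I=2\operatorname{Re}\Phi$. For $\operatorname{Im}k>0$, Young's convolution inequality applied to (10) gives $\|r\|_{L^2}\le2\|\gamma\|_{L^2}/(n_0\operatorname{Im}k)$. Hence

$$
|\Phi(k)|\le\frac{4BR_I}{\operatorname{Im}k}. \tag{11}
$$

Now move the integral of $(1-u^2)\Phi(K+Bu)$ from $[-1,1]$ to the upper unit semicircle. There $|1-u^2|=2\operatorname{Im}u$, so the integrand is at most $8R_I$ in modulus. We obtain

$$
\langle\Lambda_I\rangle\le12\pi R_I. \tag{12}
$$

(b) Next we join two adjacent intervals, labeled 1 and 2, at real $k$. Matching the amplitudes at the junction gives the usual multiple-reflection formula

$$
t_{12}=t_2(1-r_1\tilde r_2)^{-1}t_1 .
$$

Let $p=\|r_1\tilde r_2\|$, so that $p<1$ and $p\le\sqrt{\Lambda_1\Lambda_2}$. The difference $t_{12}-t_2t_1$ has norm at most $p/(1-p)$. Its norm is also at most 2, and the smaller of these bounds is at most $3p$.

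Moreover, $\log|\det(1-r_1\tilde r_2)|$ is at most the trace norm of $r_1\tilde r_2$, which is at most $\sqrt{\Lambda_1\Lambda_2}$. Therefore

$$
\|t_{12}-t_2t_1\|\le3\sqrt{\Lambda_1\Lambda_2},\qquad \sqrt{\Lambda_{12}}\le\sqrt{\Lambda_1}+\sqrt{\Lambda_2}. \tag{13}
$$

(c) Finally we bisect the slab repeatedly, as in the Rademacher-Menshov argument and in Ref. [8]. Let $\Delta_I=\|t_I-U_I\|$. Since $U_{12}=U_2U_1$, Eq. (13) gives

$$
\Delta_{12}\le\Delta_1+\Delta_2+\tfrac32(\Lambda_1+\Lambda_2).
$$

By (12), each generation of bisections contributes at most $18\pi R$ to the average. After $m$ generations every interval has length at most $1/(n_0B)$. For such an interval, Eqs. (4), (6) and (10) give

$$
\Delta_I\le\int_I\|r\|\gamma\,dz\le\Big(\int_I\gamma\,dz\Big)^2\le R_I. \tag{14}
$$

Summing all contributions proves (9).

The estimate also holds inside the slab. Cut the slab at any depth $z$. The true forward amplitude there is $a(z)=(1-r_1\tilde r_2)^{-1}t_1\psi_0$. Since $\min\{1,p/(1-p)\}\le2p\le\Lambda_1+\Lambda_2$, we get

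$$
\big\langle\min\{1,|a(z)-U(z)\psi_0|\}\big\rangle\le(1+12\pi+18\pi m)R .
$$

***Sharp range of validity.—*** We now take the setting of Ref. [2], $N=n_0$, with the band $B=K/2$. We choose units in which $n_0=K=1$. Let $\mathcal E(\delta,L)$ be the supremum of $\langle|\mathbf S(t\psi_0)-\mathbf S(U\psi_0)|\rangle$ over all incident states and all media with $\|\epsilon-1\|\le\delta$ on $\mathbb D$.

*There are absolute positive constants $c_1,c_2,\delta_0,L_0$ such that, for $\delta\le\delta_0$ and $L\ge L_0$,*

$$
\boxed{\ c_1\min\{1,\delta^2L\log L\}\le\mathcal E(\delta,L)\le c_2\min\{1,\delta^2L\log L\}\ } \tag{15}
$$

*The lower bound holds already for nondispersive media with traceless $h=\epsilon-1$.*

The upper bound follows from (9), because $R\le\frac98\delta^2L$ and the Stokes error never exceeds 2. For the lower bound we put $x=\delta^2L$ and build media from helices and plates.

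(a) *The helix.* In the circular basis, a cholesteric helix of length $\ell$ has

$$
h=\delta(\sigma_1\cos qz+\sigma_2\sin qz)=\delta Z\sigma_1Z^{-1},\qquad Z=e^{-iqz\sigma_3/2}.
$$

Its exact solution is classical [10], and we derive the form that we need. Put

$$
\beta=k\delta/2,\qquad \Omega=2k+q\sigma_3+2\beta\sigma_1,\qquad a=Z\hat a,\qquad b=Z\sigma_1\hat b .
$$

Equation (3) becomes

$$
\hat a'=\tfrac i2\Omega\hat a+i\beta\hat b,\qquad \hat b'=-\tfrac i2\Omega\hat b-i\beta\hat a,
$$

while $U=Z(\ell)e^{i\Omega\ell/2}$. The system decouples in the eigenbasis of $\Omega$, whose eigenvalues are $\omega_\pm=2k\pm\sqrt{q^2+4\beta^2}$. Solving the two scalar problems gives

$$
t=UF(\Omega),\qquad F(\omega)=\frac{e^{-i\omega\ell/2}}{\cos\mu\ell-i(\omega/2\mu)\sin\mu\ell},\qquad \mu^2=\frac{\omega^2}4-\beta^2. \tag{16}
$$

At the Bragg resonance $F(0)=1/\cosh\beta\ell$. At a single frequency, Eq. (7) can thus fail already for $L\sim1/\delta$, which is why the band average is needed.

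For $|\omega|\ge4\beta$ we may take $\mu=\omega/2-\beta^2/\omega+O(\beta^4/|\omega|^3)$. The denominator in (16) is then $e^{-i\mu\ell}+O(\beta^2/\omega^2)$, and its squared modulus is $1+(\beta/\mu)^2\sin^2\mu\ell$. Hence

$$
F(\omega)=e^{-i\beta^2\ell/\omega}+O\Big(\frac{\beta^2}{\omega^2}+\frac{\beta^4\ell}{|\omega|^3}\Big),\qquad -\log|F(\omega)|^2=O\Big(\frac{\beta^2}{\omega^2}\Big). \tag{17}
$$

For $1\le q\le3$, the eigenprojections of $\Omega$ are $(1\pm\sigma_3)/2+O(\delta)$, and $\omega_\pm=2k\pm q+O(\delta^2)$. It follows that

$$
U=e^{ik\ell}+O(\delta+\delta^2\ell). \tag{18}
$$

(b) *Thin slabs, $L_0\le L\le\delta^{-3/2}$.* Fill the slab with one helix having $q=2$, and consider $1+L^{-1/4}\le k\le5/4$. Since $\delta\le L^{-2/3}$, Eq. (17) applies for large $L$, and the phase $\theta=\beta^2L/\omega_-$ is $O(L^{-1/12})$. We find $F(\omega_-)=1-i\theta+o(\theta)$ and $F(\omega_+)=1+O(x)$, where $o(\theta)$ is uniform as $L\to\infty$. Consequently

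$$
F(\Omega)=\operatorname{diag}(1,e^{-i\theta})+o(\theta)+O(x).
$$

For the incident Stokes vector $(1,0,0)$ the error is $\theta+o(\theta)+O(x)$. Since $\theta\ge x/[8(k-1)]$, integration over $k$ gives $\mathcal E\ge c_1x\log L$ when $L_0$ is large enough.

(c) *A polarization switch.* A plate with $h=\delta(2P-1)$ and thickness $1/\delta$, where $P$ is a rank-one orthogonal projection, has

$$
U=e^{ik/\delta-ik/2}(1-P+\zeta P),\qquad \zeta=e^{ik}.
$$

It is a rotated copy of the case $q=0$ of (16). By (17) it has $t=U+O(\delta)$ and $\sqrt\Lambda=O(\delta)$. Reversing a stack of plates and changing the sign of $h$ inverts its $U$, apart from the free phase $e^{ikz}$.

Fix $\kappa\in[1/2,3/2]$ and an integer $J\ge2$. We claim that there are a constant unitary $Y$ and a product $V$ of at most $J$ factors $1-P+\zeta P$ such that $X=YV$ satisfies

$$
X^\dagger\sigma_3X=\operatorname{sgn}(k-\kappa)\,\sigma_3+O\big((J|k-\kappa|)^{-1/2}\big) \tag{19}
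$$

throughout the band. We use the filter synthesis of Harris, Ammann and Chang [11].

Let $f(k)$ be the Fejér mean of order $J$ of the square wave $\operatorname{sgn}\sin(k-\kappa)$. The Fejér kernel is a probability density with mass $O(1/Jd)$ outside $[-d,d]$. Thus $|f|\le1$, and for $|k-\kappa|\le1$ we have $f=\operatorname{sgn}(k-\kappa)+O(1/(J|k-\kappa|))$.

By the Fejér-Riesz theorem, a nonnegative trigonometric polynomial of degree at most $J$ is the squared modulus of a polynomial in $\zeta$ of degree at most $J$. Applying it to $(1\pm f)/2$ gives a vector polynomial $\varphi(\zeta)=\sum_{i=0}^nv_i\zeta^i$, with $n\le J$ and $v_n\ne0$, such that

$$
\varphi^\dagger\varphi=1,\qquad \varphi^\dagger\sigma_3\varphi=f\qquad(|\zeta|=1).
$$

If $n\ge1$, the coefficient of $\zeta^n$ in the first identity gives $v_0^\dagger v_n=0$. With $P$ the projection on $v_n$, the unit vector $(1-P+\zeta^{-1}P)\varphi$ is then a polynomial of lower degree. Repeating this step, we obtain $\varphi=V_1\varphi_*$, where $\varphi_*$ is constant and $V_1$ is a product of plate factors.

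Choose $Y$ with $Ye_1=\varphi_*$ and put $V=Y^\dagger V_1Y$. Then $Xe_1=\varphi$. Hence $X^\dagger\sigma_3X=\mathbf n\cdot\boldsymbol\sigma$ with $|\mathbf n|=1$ and $n_3=f$. The squared distance from $\mathbf n$ to $(0,0,\pm1)$ is $2(1\mp f)$, which proves (19).

(d) *Thick slabs, $\delta^{-3/2}\le L\le\delta^{-2}$.* Put

$$
J=\lceil\delta^{-1/5}\rceil,\qquad \ell=\frac L{2J},\qquad \kappa_j=\frac12+\frac jJ\quad(j=1,\dots,J).
$$

Let $X_j=Y_jV_j$ be the switch for $\kappa_j$. The medium consists of $J$ blocks. Block $j$ contains, in this order:

1. the stack $V_j$;
2. a helix of length $\ell$ and $q=2\kappa_j$, with $h$ replaced by $Y_j^\dagger hY_j$;
3. the inverse stack.

The plates occupy a length at most $2J^2/\delta=O(\delta^{-7/5})$, which is less than $L/2$ for small $\delta$. We fill the remaining length with $h=0$.

Fix $0<\eta\le1/8$. Call $k$ *good* if it lies at least $\eta$ from the band edges and at least $\eta/J$ from every $\kappa_j$. The excluded set has length at most $4\eta$. The following estimates are uniform for good $k$, with constants depending only on $\eta$. Comparison with integrals gives

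$$
\sum_j|k-\kappa_j|^{-1}=2J\log J+O(J),\qquad \sum_j|k-\kappa_j|^{-3/2}=O(J^{3/2}). \tag{20}
$$

Let $t_j$ and $U_j$ refer to helix $j$ before conjugation by $Y_j$. Since $x\ge\delta^{1/2}$, the quantities $\delta$, $\delta^2\ell$, $\delta^2J^2$ and $\delta^4\ell J^3$ are all $O(x/J)$. Equations (16)–(18) therefore give

$$
t_j=e^{ik\ell-i\theta_j/2}\,e^{i\theta_j\sigma_3/2}+O(x/J),\qquad \theta_j=\frac{\beta^2\ell}{2(k-\kappa_j)},
$$

together with $U_j=e^{ik\ell}+O(x/J)$ and $\sqrt{\Lambda_j}=O(\delta J)$.

Summed over all plates and helices, $\sum\sqrt\Lambda=O(\delta J^2)=O(\delta^{3/5})$. Iterating (13), we see that $t$ differs from the product of the individual transmission matrices by at most $\frac32(\sum\sqrt\Lambda)^2=O(\delta^{6/5})$. Replacing $t$ by $U$ in every plate costs a further $O(\delta^{3/5})$. Both errors are $O(x)$.

Up to a scalar phase and these errors, block $j$ acts as $X_j^\dagger t_jX_j$. By (19),

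$$
X_j^\dagger e^{i\theta_j\sigma_3/2}X_j=e^{i|\theta_j|\sigma_3/2}+O\big(xJ^{-3/2}|k-\kappa_j|^{-3/2}\big).
$$

By (20), these remainders also sum to $O(x)$. The switches have made all the rotations act in the same sense. Using (20) once more to evaluate $\sum_j|\theta_j|$, we arrive at

$$
t=e^{i\chi}e^{i\Theta\sigma_3/2}+O(x),\qquad U=e^{ikL}+O(x),\qquad \Theta=\frac{k^2}{40}\,\delta^2L\log\frac1\delta, \tag{21}
$$

where $\chi$ is real.

For the incident Stokes vector $(1,0,0)$, the error is $2|\sin(\Theta/2)|+O(x)$. Put

$$
L_*=\frac1{\delta^2\log(1/\delta)}.
$$

If $L\le L_*$, then $\Theta<1$ and $\log L\le2\log(1/\delta)$. Taking $\eta=1/8$ and $\delta_0$ small gives $\mathcal E\ge c_1x\log L$. If $L>L_*$, we use the medium of thickness $L_*$ followed by $h=0$, whose error is bounded below by a constant. This completes the proof of (15).

Equation (21) also describes how the approximation fails. Take $L=\tau L_*$ with $\tau$ fixed, and let $\delta\to0$. Outside an arbitrarily small part of the band, the reflection tends to zero and Eq. (7) predicts no change of polarization. The true Stokes vector nevertheless rotates about the polar axis by the angle $k^2\tau/40$.

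The harmonic sum over detuned gratings in (20) is a known source of logarithms. It makes the supremum over truncations diverge in the counterexamples of Muscalu, Tao and Thiele [12] and of Denisov [13]. For a scalar wave crossing the whole array, the phases from the two sides of the resonance cancel. The new ingredient here is the switch (19), which removes that cancellation and carries the logarithm into the transmitted light.

***Typical applications.—*** (i) Consider a fixed nondispersive medium whose tensor $\epsilon(z)$ is uniformly positive and Hölder continuous with exponent $\alpha\le1$. The birefringence may be large, and the eigenvalues may cross. Take $B=K/2$, and let $N$ be the piecewise linear interpolant of $\sqrt\epsilon$ on a grid of spacing comparable to $1/K$. Then $g=O(K^{-\alpha})$ and $\Gamma=O(K^{1-\alpha})$, so that $R=O(K^{1-2\alpha})$. Equation (9) gives

$$
\langle\|t-U\|\rangle=O(K^{1-2\alpha}\log K).
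$$

The pseudospin equation (7) thus becomes exact on average in the short-wave limit for every $\alpha>1/2$, even if $\epsilon$ is nowhere differentiable.

(ii) Suppose that $N=n_0$ and that $\epsilon$ is diagonal in one fixed basis. Each component is then a scalar problem, and (4) gives $t=Ue^{-\Phi}$. Put $\Psi(u)=(1-u^2)\Phi(K+Bu)$. By (11) and (12), $\Psi$ is $O(R)$ on the semicircle and at $u=i/2$, and $\operatorname{Re}\Psi$ has $L^1$ norm $O(R)$ on the diameter.

We use Kolmogorov's theorem [14]. For a function $\Psi$ analytic in a disk and continuous on its closure, the boundary set where $|\operatorname{Im}\Psi-\operatorname{Im}\Psi(0)|>\eta$ has measure at most $C\|\operatorname{Re}\Psi\|_1/\eta$. Map the half disk conformally to the disk, with $i/2$ going to the center. The harmonic measure on the diameter has a bounded density, which is bounded below away from the endpoints. Hence $\Phi\to0$ in measure as $R\to0$, uniformly in the medium and in $L$. As $\|t-U\|\le2$, it follows that $\langle\|t-U\|\rangle\to0$.

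For fixed axes, Eq. (7) therefore holds whenever $\delta^2L\to0$. The shorter range $L_*$ in the general case is caused by the failure of the dielectric tensors at different depths to commute.

We close with a remark on scope. The results concern linear stratified media at normal incidence that are transparent in the band. Sharpness is established for weak anisotropy and a broad band, and the constants have not been optimized. The medium in (21) requires very small $\delta$. It fixes the limit of the theory and is not proposed as a practical device.

---

**References**

[1] R. C. Jones, J. Opt. Soc. Am. **38**, 671 (1948); R. M. A. Azzam, *ibid.* **68**, 1756 (1978).

[2] H. Kuratsuji and S. Kakigi, Phys. Rev. Lett. **80**, 1888 (1998); arXiv:cond-mat/9707332.

[3] Yu. A. Kravtsov, B. Bieg, and K. Yu. Bliokh, J. Opt. Soc. Am. A **24**, 3388 (2007); arXiv:0705.4450.

[4] K. Yu. Bliokh, D. Yu. Frolov, and Yu. A. Kravtsov, Phys. Rev. A **75**, 053821 (2007); D. E. Ruiz and I. Y. Dodin, *ibid.* **92**, 043805 (2015).

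[5] D. W. Berreman, J. Opt. Soc. Am. **62**, 502 (1972).

[6] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, New York, 2007), which also describes the standard wave splitting and Riccati equations adapted in (3)–(5). For random anisotropic layers see R. S. Puzko, A. I. Ignatov, and A. M. Merzlikin, arXiv:2612.05504.

[7] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999); R. Killip, Int. Math. Res. Not. **2002**, 2029 (2002).

[8] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 426 (2001).

[9] R. Bessonov and S. Denisov, *Szegő condition, scattering, and vibration properties of Krein strings*, Invent. Math. (2023); arXiv:2203.07132.

[10] H. de Vries, Acta Crystallogr. **4**, 219 (1951); V. A. Belyakov, V. E. Dmitrienko, and V. P. Orlov, Usp. Fiz. Nauk **127**, 221 (1979).

[11] S. E. Harris, E. O. Ammann, and I. C. Chang, J. Opt. Soc. Am. **54**, 1267 (1964).

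[12] C. Muscalu, T. Tao, and C. Thiele, Math. Res. Lett. **10**, 237 (2003).

[13] S. A. Denisov, *The strong version of nonlinear Carleson conjecture fails*, arXiv:2605.01658.

[14] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, New York, 1981), Chap. III.
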